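\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\title[Cylinders in forms of $V_5$]{Cylinders in forms of the quintic del Pezzo threefold: a proof by commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
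Dubouloz and Kishimoto proved that a form of the quintic del Pezzo threefold $V_5$ over a field of characteristic zero always contains an $\A^2$-cylinder, and that it contains $\A^3$ exactly when it has a special line defined over the ground field. We give a short proof of this theorem. The cylinders are read off from the commutator of two $3\times3$ matrices, and the obstruction to $\A^3$ is an Euler characteristic. The proof needs neither Sarkisov links nor the classification of the compactifications of $\C^3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero, with algebraic closure $\kb$. An open subset of a $k$-variety is an \emph{$\A^r_k$-cylinder} if it is the product of a $k$-variety with $\A^r_k$. Cylinders in projective varieties govern additive group actions on affine cones \cite{KPZ13}; see \cite{CPPZ21} for a survey. Given a Mori Fiber Space $f:X\to T$, one looks for \emph{vertical} cylinders $Z\times\A^r\subset X$, those on which $f$ factors through $Z$. They are obtained by spreading out cylinders of the generic fiber, which is a Fano variety over a field that is usually not algebraically closed.

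We are concerned with the case of the quintic del Pezzo threefold $V_5$. This is the smooth projective threefold over $\kb$, unique up to isomorphism, whose Picard group is generated by an ample class $H$ with $-K_{V_5}=2H$ and $H^3=5$.

\begin{defn*}
A \emph{$k$-form of $V_5$} is a projective $k$-variety $Y$ with $Y_{\kb}\simeq V_5$. A \emph{special line defined over $k$} is a curve $\ell\simeq\PP^1_k$ in $Y$ such that $-K_Y\cdot\ell=2$ and $\NN_{\ell/Y}\simeq\OO(-1)\oplus\OO(1)$.
\end{defn*}

\begin{thm*}[Dubouloz--Kishimoto \cite{DK19}]
Every $k$-form $Y$ of $V_5$ contains an $\A^2_k$-cylinder. There is an $\A^3_k$-cylinder in $Y$ if and only if $Y$ has a special line defined over $k$.
\end{thm*}

\begin{cor*}[\cite{DK19}]
A Mori Fiber Space over a $\kb$-curve with general fiber $V_5$ has a vertical $\A^3_{\kb}$-cylinder.
\end{cor*}

The original proof, the only one we know of, has three parts. The $\A^2$-cylinder comes from the Sarkisov link given by projecting from a line. The open subset $\A^3$ comes from a second link, which involves a flop and a vector bundle produced by the Serre correspondence. The necessity of a special line is deduced from the classification of the divisors in $V_5$ with complement $\A^3$, quoted from Furushima and Nakayama \cite{FN89a,FN89b}.

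We replace all three parts by linear algebra. Every form of $V_5$ is the variety $Y_q$ of commuting pencils of operators, taken modulo scalars, that are self-adjoint for a ternary quadratic form $q$. It has a special line over $k$ exactly when $q$ is isotropic. Both cylinders are visible in a standard affine chart of the Grassmannian. If $q$ is anisotropic, then self-adjoint operators defined over $k$ are semisimple, as in the spectral theorem. We show that this forces the complement of a hyperplane section defined over $k$ to have Euler characteristic at most $0$, so that it is not $\A^3$.

The only facts about $V_5$ that we quote are its Grassmannian model and its automorphism group over $\kb$ (Proposition \ref{prop:classical}). Apart from these we use Galois descent, B\'ezout's theorem, and Springer's theorem \cite{Sp52} that an anisotropic quadratic form stays anisotropic over every extension of odd degree.

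Much of the setting is known. The description of $V_5$ by commuting symmetric matrices is taken from Iliev and Manivel \cite{IM05}, who also compute Betti numbers from the incidence variety that we use in Section \ref{sec:3}. Forms of $V_5$ are constructed from ternary forms in \cite{DK19}, and Ito, Kanemitsu, Takamatsu and Tanaka \cite{IKTT25} classify them by such forms over any base. The description of the lines is due to Furushima and Nakayama \cite{FN89a}; we reprove what we need. That $V_5$ contains $\C^3$ was discovered by Furushima \cite{Fu86}, and our two charts are coordinate versions of the open subsets classically obtained by projecting from a line. The step we believe to be new is the Euler characteristic obstruction, combined with a standard odd degree argument, which takes the place of the classification.

Sections \ref{sec:1} and \ref{sec:2} set up the matrix model over $\kb$ and over $k$. Section \ref{sec:3} contains the Euler characteristic computation, and the theorem is proved in Section \ref{sec:4}.

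\section{\label{sec:1}The quintic del Pezzo threefold as a variety of commuting matrices}

Projective spaces and Grassmannians parametrize subspaces, and Grassmannians are taken in their Pl\"ucker embeddings.

\subsection{The Grassmannian model}

Let $M_d$ be the space of binary forms of degree $d$ over $\kb$. As representations of $\mathrm{PGL}_2$, we have $\Lambda^2M_4=M_6\oplus M_2$. The following is classical; see \cite[\S7.1]{CS16} and \cite[Theorem 1.1.2]{KPS18}.

\begin{prop}\label{prop:classical}
The intersection $\Gr(2,M_4)\cap\PP(M_6)$ in $\PP(\Lambda^2M_4)$ is transverse, and it is the threefold $V_5$ embedded in $\PP(M_6)$ by $|H|$. The natural action identifies $\mathrm{PGL}_2(\kb)$ with $\mathrm{Aut}(V_5)$.
\end{prop}

Note that $V_5$ contains no plane, because every surface in it has degree divisible by $5$.

Let $E$ be a $3$-dimensional $k$-vector space with a nondegenerate symmetric bilinear form $\langle\,,\rangle$, and put $q(v)=\langle v,v\rangle$. Let $S\subset\mathrm{End}(E)$ be the space of self-adjoint operators and let
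\[
V=S/k\cdot\mathrm{id},\qquad \dim V=5 .
\]
We identify $\Lambda^2E$ with the space of skew-adjoint operators by $(u\wedge v)(w)=\langle v,w\rangle u-\langle u,w\rangle v$. The commutator is then a linear map $\beta:\Lambda^2V\to\Lambda^2E$, $x\wedge y\mapsto[x,y]$, and we set
\[
Y_q=\Gr(2,V)\cap\PP(\ker\beta)=\{W\in\Gr(2,V)\ :\ [W,W]=0\}.
\]
Rescaling $q$ does not change $Y_q$. Over $\kb$ we have $\mathrm{SO}(q)\simeq\mathrm{PGL}_2$, $V\simeq M_4$ and $\Lambda^2E\simeq M_2$. As $\beta$ is equivariant and nonzero, its kernel is $M_6$. Thus $Y_q$ is a $k$-form of $V_5$, and its automorphism group over $\kb$ is $\mathrm{SO}(q)(\kb)$.

\subsection{Centralizers and lines}

In this subsection $k=\kb$. For $x\in V$ put $C(x)=\{y\in V:[x,y]=0\}$. If $x\neq0$, the points $W\in Y_q$ containing $x$ form the projective space $\PP(C(x)/kx)$.

For $0\neq v\in E$, let $e_v\in S$ be the operator $w\mapsto\langle v,w\rangle v$; we use the same symbol for its class in $V$. Up to scaling, the $e_v$ are the self-adjoint operators of rank one, and they span $S$. A combination of two of them has rank at most $2$, so it is never a nonzero scalar. Hence $[v]\mapsto[e_v]$ is an injective morphism $\PP(E)\to\PP(V)$. For $y\in S$ we have
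\begin{equation}\label{eq:bracket}
[e_v,y]=v\wedge yv .
\end{equation}

\begin{lem}\label{lem:centralizer}
Let $0\neq x\in V$. Then $\dim C(x)=3$ if $[x]=[e_v]$ for some $v$, and $\dim C(x)=2$ otherwise.
\end{lem}

\begin{proof}
Since $Sv=E$, formula \eqref{eq:bracket} gives $[e_v,V]=v\wedge E$. This space has dimension $2$, so $\dim C(e_v)=3$. If $[x]$ is none of the $[e_v]$, lift $x$ to $S$. Then $x-\lambda\,\mathrm{id}$ has rank at least $2$ for every $\lambda$, so $x$ has a single Jordan block for each eigenvalue. Its commutant in $\mathrm{End}(E)$ is therefore the $3$-dimensional algebra $k[x]\subset S$, and $\dim C(x)=2$.
\end{proof}

The integral curves of anticanonical degree $2$ in $Y_q$ are the lines of $\PP(\Lambda^2V)$ that it contains. A line in $\Gr(2,V)$ is a pencil $\{W:x\in W\subset U\}$ with $x\neq0$ and $\dim U=3$, and it lies in $Y_q$ if and only if $U\subset C(x)$. By Lemma \ref{lem:centralizer},
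\begin{equation}\label{eq:lines}
[v]\longmapsto\ell_v=\{W:e_v\in W\subset C(e_v)\}
\end{equation}
is thus a bijection from $\PP(E)$ to the set of lines of $Y_q$.

\begin{lem}\label{lem:special}
The line $\ell_v$ is special if and only if $q(v)=0$.
\end{lem}

\begin{proof}
Write $e=e_v$, $U=C(e)$ and $\ell=\ell_v=\PP(e\wedge U)$. The bundle $\NN=\NN_{\ell/Y_q}$ has degree $0$, so $\NN\simeq\OO(-d)\oplus\OO(d)$ with $d=h^0(\NN(-1))$. Now $\NN(-1)$ is a subbundle of $\NN_{\ell/\PP(\Lambda^2V)}(-1)$, which is trivial with fiber $\Lambda^2V/(e\wedge U)$. Its fiber at $W\in\ell$ is $\big((W\wedge V)\cap\ker\beta\big)/(e\wedge U)$, and its sections are the vectors lying in all these fibers. Working modulo $e\wedge V$, one sees that
\[
\textstyle\bigcap_{W\in\ell}W\wedge V=e\wedge V+\Lambda^2U,
\]
a space of dimension $5$. Its image under $\beta$ is $v\wedge E+[U,U]$, so
\[
d=3-\dim\big(v\wedge E+[U,U]\big).
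\]
By \eqref{eq:bracket}, $v$ is an eigenvector of every element of $U$. So $[U,U]$ kills $v$, which means that it lies in the $1$-dimensional space $\Lambda^2(v^\perp)$. It is nonzero because $Y_q$ does not contain the plane $\Gr(2,U)$. Hence $d=1$ if and only if $\Lambda^2(v^\perp)\subset v\wedge E$, that is, if and only if $v\in v^\perp$.
\end{proof}

\section{\label{sec:2}Forms of $V_5$ and ternary quadratic forms}

We return to an arbitrary field $k$ of characteristic zero. For the next statement, compare \cite[\S2.2]{DK19} and \cite{IKTT25}.

\begin{prop}\label{prop:forms}
Every $k$-form $Y$ of $V_5$ is isomorphic to $Y_q$ for some nondegenerate ternary quadratic form $q$ over $k$. It has a special line defined over $k$ if and only if $q$ is isotropic.
\end{prop}

\begin{proof}
Fix a nondegenerate ternary form $q_0$ over $k$ and an isomorphism $h:(Y_{q_0})_{\kb}\to Y_{\kb}$. The Galois cocycle $\sigma\mapsto h^{-1}\circ{}^\sigma h$ takes values in $\mathrm{SO}(q_0)(\kb)$. By descent for quadratic spaces \cite[III.1]{Se97}, it equals $\sigma\mapsto g^{-1}\circ{}^\sigma g$ for a $\kb$-isometry $g$ from $q_0$ to some quadratic form $q$ over $k$. This isometry induces an isomorphism $g:(Y_{q_0})_{\kb}\to(Y_q)_{\kb}$, and $g\circ h^{-1}$ is Galois invariant. Hence $Y\simeq Y_q$.

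The bijection \eqref{eq:lines} is Galois equivariant. So $\ell_v$ is defined over $k$ exactly when $[v]$ is, and in that case $\ell_v=\PP(C(e_v)/ke_v)\simeq\PP^1_k$. The second assertion now follows from Lemma \ref{lem:special}.
\end{proof}

\section{\label{sec:3}Euler characteristics of Schubert hyperplane sections}

In this section $k\subset\C$ and $Y=Y_q$. We identify varieties with their sets of complex points and write $\chi$ for the topological Euler characteristic. It is additive over partitions into locally closed subvarieties and multiplicative in projective bundles. To a $3$-dimensional subspace $U\subset V_\C$ we attach the closed sets
\[
D_U=\{W\in Y:W\cap U\neq0\},\quad L_U=\{W\in Y:W\subset U\},\quad B_U=\{[v]\in\PP(E):e_v\in U\}.
\]
If $U=\ker\varphi\cap\ker\psi$ with $\varphi,\psi\in V_\C^*$, then $D_U$ is the zero set in $Y$ of the linear form $\varphi\wedge\psi$ on $\Lambda^2V_\C$.

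\begin{lem}\label{lem:euler}
We have $D_U\neq Y$ and $\chi(Y\setminus D_U)=1+\chi(L_U)-\chi(B_U)$.
\end{lem}

\begin{proof}
Let $I=\{([x],W)\in\PP(V)\times Y:x\in W\}$, a $\PP^1$-bundle over $Y$. By Lemma \ref{lem:centralizer}, the projection $I\to\PP(V)$ has fiber $\PP^1$ over the points $[e_v]$ and is bijective elsewhere. Therefore $2\chi(Y)=\chi(\PP^4)+\chi(\PP^2)$, and $\chi(Y)=4$.

For the same reason, the preimage $I_U\subset I$ of the plane $\PP(U)$ has $\chi(I_U)=3+\chi(B_U)$. It has dimension $2$, since the $e_v$ span $V_\C$ and so $B_U\neq\PP(E)$. The other projection maps $I_U$ onto $D_U$, whence $D_U\neq Y$. It has fiber $\PP^1$ over $L_U$ and is bijective elsewhere. Thus $\chi(D_U)+\chi(L_U)=3+\chi(B_U)$, and the formula follows.
\end{proof}

\begin{prop}\label{prop:obstruction}
If $q$ is anisotropic over $k$ and $U$ is defined over $k$, then $\chi(Y\setminus D_U)\leq0$.
\end{prop}

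\begin{proof}
We must show that $\chi(B_U)>\chi(L_U)$. Since the $e_v$ span $V_\C$, the set $B_U$ is the intersection of two linearly independent conics $\varphi(e_v)=0$ and $\psi(e_v)=0$. So it is a nonempty finite set, a line, or the disjoint union of a line and a point. In particular $\chi(B_U)\geq1$, and $\chi(B_U)\geq3$ if $B_U$ is not contained in a line. The set $L_U=\PP(\Lambda^2U\cap\ker\beta)$ is a linear space defined over $k$, and $Y$ contains no plane, so $\chi(L_U)\leq2$. If $L_U$ is empty we are done. Otherwise it has a $k$-rational point $W$, and it is enough to find three non-collinear points in $B_U$.

Let $\widetilde W\subset S$ be the $3$-dimensional preimage of $W$. The $k$-algebra it generates is commutative, hence consists of self-adjoint operators. This algebra is reduced: if $z^2=0$, then $q(zv)=\langle z^2v,v\rangle=0$ for all $v\in E$, so $z=0$ by anisotropy. The elements of $\widetilde W$ are therefore simultaneously diagonal in some basis $v_1,v_2,v_3$ of $E_\C$. By dimension, $\widetilde W_\C$ is the space of all diagonal operators. It thus contains the three coordinate projectors. These are self-adjoint of rank one, so they are proportional to $e_{v_1},e_{v_2},e_{v_3}$. Since $W\subset U$, we get $[v_1],[v_2],[v_3]\in B_U$.
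\end{proof}

\section{\label{sec:4}Application: existence and non-existence of cylinders}

By Proposition \ref{prop:forms}, the theorem of the introduction is equivalent to the following.

\begin{thm}\label{thm:main}
Let $q$ be a nondegenerate ternary quadratic form over a field $k$ of characteristic zero.

a) $Y_q$ contains an $\A^2_k$-cylinder.

b) If $q$ is isotropic, then $Y_q$ contains $\A^3_k$ as an open subset.

c) If $q$ is anisotropic, then $Y_q$ contains no $\A^3_k$-cylinder.
\end{thm}

\begin{proof}
Choose a basis of $E$, with Gram matrix $J$. Each element of $V$ is represented by a unique matrix $x$ such that $Jx$ is symmetric and $x_{11}=0$. The subspaces $W$ on which the linear forms $x_{21},x_{31}$ are independent make up a standard chart $\A^6_k$ of $\Gr(2,V)$. Each such $W$ has a unique basis $x,y$ with first columns ${}^t(0,1,0)$ and ${}^t(0,0,1)$. The open subset $Y^\circ$ of $Y_q$ lying in this chart is defined by $[x,y]=0$. This amounts to three equations, because $J[x,y]$ is skew-symmetric.

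\smallskip
a) After rescaling $q$, we may take $J=\mathrm{diag}(1,s,t)$ with $s,t\in k^*$. Then
\[
x=\begin{pmatrix}0&s&0\\1&a&tb\\0&sb&c\end{pmatrix},\qquad
y=\begin{pmatrix}0&0&t\\0&a'&tb'\\1&sb'&c'\end{pmatrix},
\]
and the entries $(2,1)$, $(3,1)$, $(2,3)$ of $[x,y]$ give the equations
\[
a'=tb,\qquad c=sb',\qquad b(a'-c')-b'(a-c)=1 .
\]
Where $b\neq0$, they express $a',c,c'$ in terms of $a,b,b'$. So this open subset of $Y^\circ$ is the $\A^2_k$-cylinder $\mathrm{Spec}(k[b^{\pm1}][a,b'])$.

\smallskip
b) An isotropic form splits off a hyperbolic plane, so after rescaling $q$ we may take
\[
J=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad
x=\begin{pmatrix}0&b&c\\1&a&b\\0&1&0\end{pmatrix},\qquad
y=\begin{pmatrix}0&b'&c'\\0&a'&b'\\1&0&0\end{pmatrix}.
\]
The entries $(2,1)$, $(1,1)$, $(1,2)$ of $[x,y]$ give the equations
\[
a'=b,\qquad c=b',\qquad c'=a'b-ab' .
\]
Hence $Y^\circ=\mathrm{Spec}(k[a,b,b'])\simeq\A^3_k$.

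\smallskip
c) Suppose that $Y=Y_q$ contains an $\A^3_k$-cylinder. As $Y$ is a geometrically integral threefold, this cylinder is $\A^3_k$ itself. The form $q$ and the open immersion $\A^3_k\hookrightarrow Y$ are defined over a finitely generated subfield of $k$, over which $q$ is still anisotropic. So we may assume that $k\subset\C$.

Let $D=Y\setminus\A^3_k$, with its reduced structure. It has pure codimension one because $\A^3_k$ is affine. Since $\A^3_\C$ has trivial Picard group and only constant units, the components of $D_\C$ form a basis of $\mathrm{Pic}(Y_\C)=\mathbb{Z}H$. Thus $D_\C$ is a hyperplane section. Let $N_0\subset N\subset\Lambda^2V^*$ be the $k$-vector spaces of linear forms vanishing on $Y$ and on $D$ respectively. They have dimensions $3$ and $4$, and every element of $N_\C\setminus(N_0)_\C$ cuts out $D_\C$ on $Y_\C$.

The decomposable forms $\varphi\wedge\psi$ make up the Grassmannian $G=\Gr(2,V^*)\subset\PP(\Lambda^2V^*)$, of codimension $3$ and degree $5$. By Lemma \ref{lem:euler}, none of them vanishes identically on $Y_\C$. So $G$ misses the hyperplane $\PP(N_0)$ of $\PP(N)\simeq\PP^3_k$, and $G\cap\PP(N)$ is finite. By B\'ezout's theorem it supports a zero-cycle of degree $5$. Hence it has a point over an extension $k'\subset\C$ of $k$ of odd degree.

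This point is a subspace $U\subset V_{k'}$ of dimension $3$ with $D_U=D_\C$. By Springer's theorem, $q$ is anisotropic over $k'$. Proposition \ref{prop:obstruction}, applied over $k'$, now gives
\[
1=\chi(\A^3_\C)=\chi(Y\setminus D_U)\leq0,
\]
a contradiction.
\end{proof}

As in \cite{DK19}, one deduces the following.

\begin{cor}\label{cor:C1}
If $k$ is a $C_1$-field of characteristic zero, then $\A^3_k$ is an open subset of every $k$-form of $V_5$.
\end{cor}

\begin{proof}
Ternary quadratic forms over $k$ are isotropic. Apply Proposition \ref{prop:forms} and Theorem \ref{thm:main} b).
\end{proof}

By Tsen's theorem, this applies to the generic fiber of a Mori Fiber Space over a $\kb$-curve $T$ with general fiber $V_5$. The resulting open immersion spreads out to a vertical cylinder $T_0\times\A^3_{\kb}$ over a dense open subset $T_0\subset T$. This proves the corollary of the introduction.

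\begin{example}
Let $k=\mathbb{R}$ and let $q$ be the sum of three squares, so that $Y_q$ is the variety of commuting pencils of symmetric $3\times3$ matrices modulo scalars. The equations in a) show that $Y_q$ contains $\mathrm{SL}_{2,\mathbb{R}}$ as an open subset. By c), it does not contain $\A^3_{\mathbb{R}}$.
\end{example}

\end{document}
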